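\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Gs}{G_{\mathrm{s}}}
\newcommand{\phis}{\phi^{\mathrm{s}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\allowdisplaybreaks

\title{The Many--Body Critical Temperature at High Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
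\maketitle

\begin{abstract}
We consider a continuum Fermi gas with a fixed smooth pair potential, which is attractive between opposite spins and equally repulsive between equal spins. In the BCS approximation its critical temperature goes to zero at high density, which is the mechanism behind superconducting domes. We prove that this remains true for the full many--body problem in the thermodynamic limit. For large chemical potential $\mu$, all correlations of charged observables decay exponentially at every temperature $T\ge C\mu^{-1/4}\log\mu$. The potential may be arbitrarily strong, and the proof does not expand in the interaction.
\\~\\
{\bfseries Keywords:} Interacting Fermi Gas, Critical Temperature, Superconducting Domes
\\
{\bfseries Mathematics subject classification:} 82B10, 81V74, 82D55
\end{abstract}

\section{Introduction}
Fermions with positions $x_i$ and spins $\sigma_i=\pm1$ are described in this paper by the Hamiltonian
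\begin{equation}\label{eq:H}
H=\sum_{i}(-\Delta_i-\mu)-\sum_{i,j}\sigma_i\sigma_j\,V(x_i-x_j)\,.
\end{equation}
Opposite spins interact via the pair potential $2V$ and equal spins via $-2V$. The terms with $i=j$ only shift the chemical potential $\mu$. We assume $\hat V\le0$, so that opposite spins attract each other. Some repulsion is then needed for stability: if all particles interacted via $2V$ with $\int V<0$, the energy in a fixed three--dimensional box would be unbounded from below. If $\sigma$ is read as a charge, \eqref{eq:H} describes an electron--hole gas with equal masses \cite{keldysh}. In a translation--invariant quasi--free state with equal spin densities, the direct term of the energy vanishes identically. Dropping the exchange term, as is customary, gives the Bardeen--Cooper--Schrieffer (BCS) functional with potential $V$ \cite{bcs,hhss,hs15}.

Within BCS theory, the high--density limit $\mu\to\infty$ is well understood. Langmann, Triola, and Balatsky \cite{langmann} argued that for attractions with $\hat V\le 0$ the critical temperature first grows with the density and then returns to zero, forming a \emph{superconducting dome}. Henheik \cite{henheik} proved the corresponding asymptotics and identified the regularity of $V$ that is needed. For smooth radial $V$ on $\R^3$ with $\hat V\le0$ and $\hat V(0)<0$, his result gives
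\begin{equation}\label{eq:bcs}
T_c^{\mathrm{BCS}}=\mu\exp\Big(-(1+o(1))\frac{\sqrt\mu}{g_V}\Big)\,,\qquad g_V=-\frac1{4\pi^2}\int_{\R^3}\frac{V(x)}{|x|^2}\,\D x\,.
\end{equation}
See \cite{HL} for the energy gap and \cite{HLR} for lower dimensions. These works rest on the observation that, for the gap equation, high density means weak coupling.

We ask whether the suppression of superconductivity at high density is a property of the Hamiltonian \eqref{eq:H} itself. For the many--body problem, high density does \emph{not} mean weak coupling. In three dimensions the dimensionless coupling for small momentum transfer is of order $\sqrt\mu\,|\hat V(0)|$, and it diverges. The constructive results on normal Fermi liquids \cite{DR,BGM,DMR} require this coupling to be small. The rigorous theory of dense Fermi gases \cite{BNPSS,CHN,BLPS} does treat forward scattering non--perturbatively, but it concerns energies, which are not known precisely enough to decide whether pairs condense. Derivations of BCS theory such as \cite{HP} start from the reduced Hamiltonian. Closest to our setting is the work of Fr\"ohlich and Park \cite{FP1,FP2}, who proved correlation inequalities and bounds on density matrices for charge--symmetric quantum gases like \eqref{eq:H}. We are not aware of an earlier proof that the critical temperature of such a gas even stays bounded as $\mu\to\infty$. For an upper bound on the critical temperature of the dilute Bose gas, see \cite{SU}.

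The physical picture behind our proof is the following. A particle near the Fermi surface crosses the range of the interaction in a time of order $\mu^{-1/2}$ and is hardly deflected. The fluctuating field created by the other particles therefore acts on it almost like a gauge transformation, one for each direction of motion. Once this transformation is removed, the remaining field has size $\mu^{-1/4}$, up to a logarithm. The thermal gap $\pi T$ of the fermion propagator survives as long as it is larger than that. Strong fluctuations do occur somewhere in an infinite system, but they are rare, and rare regions cannot carry coherence over long distances.

Section~\ref{sec:results} contains our results. The many--body critical temperature is bounded uniformly in $\mu$ and tends to zero as $\mu\to\infty$ (Theorem~\ref{thm:1}). This follows from an explicit bound on all charged correlations (Theorem~\ref{thm:2}), which excludes pair condensation in every channel (Corollary~\ref{cor:1}). The proofs are in Section~\ref{sec:proofs}.

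\section{Main Results}\label{sec:results}

\subsection{Preliminaries}
The case of main interest is $d=3$, but we allow any dimension $d\ge1$. We write $\hat V(q)=(2\pi)^{-d/2}\int V(x)\E^{-\I q\cdot x}\D x$ and $\langle q\rangle=(1+|q|^2)^{1/2}$.

\begin{defi}{\rm (Admissible potentials)}\\
A real--valued $V\in L^1(\R^d)$ is \emph{admissible} if $\hat V\le0$ and $\hat V$ decays faster than any power.
\end{defi}
\noindent An example is $V(x)=-\lambda\E^{-|x|^2}$ with any $\lambda>0$. No radial symmetry is required.

We work on the torus $\Lambda=(\R/L\Z)^d$, with distance $|x-y|$, and replace $V$ in \eqref{eq:H} by
\begin{equation*}
V_L(x)=(2\pi)^{d/2}L^{-d}\sum_{q\in(2\pi/L)\Z^d}\hat V(q)\,\E^{\I q\cdot x}\,.
\end{equation*}
Then $H$ acts on the fermionic Fock space over $L^2(\Lambda;\mathbb C^2)$. The interaction is non--negative, so the Gibbs state $\langle\,\cdot\,\rangle=\tr(\,\cdot\,\E^{-\beta H})/\tr\E^{-\beta H}$ is well defined for all $\beta=1/T>0$.

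Large $\mu$ does correspond to high density. Indeed, the pressure is at most that of the ideal gas at chemical potential $\mu$. By the Gibbs variational principle it is at least that of the ideal gas at $\mu-|V_L(0)|$. By convexity, the density in the thermodynamic limit is asymptotic to that of the ideal gas as $\mu\to\infty$ at bounded $T$.

A \emph{monomial} is a product of creation and annihilation operators $c^*_\sigma(f)$, $c_\sigma(f)$ with $\|f\|_{L^2}\le1$. It is \emph{$R$--localized at $x$} if all the functions $f$ are supported within distance $R$ of $x$. It is \emph{charged} if, for at least one spin, the numbers of creation and annihilation operators differ. The order parameters for singlet, triplet and multi--particle pairing are all built from charged monomials.

\begin{defi}{\rm (Critical Temperature)}\label{def:Tc}\\
The gas is \emph{normal} at $(T,\mu)$ if there are $\xi,L_0>0$ and constants $C_{R,m}$ such that
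\begin{equation*}
|\langle AB\rangle|\le C_{R,m}\,\E^{-|x-y|/\xi}
\end{equation*}
for all $L\ge L_0$ and all monomials $A$, $B$ of total degree $2m$, where $A$ is charged and $R$--localized at $x$, and $B$ is $R$--localized at $y$. We set
\begin{equation*}
T_c(\mu)=\inf\{T_0>0\mid\text{the gas is normal at $(T,\mu)$ for all $T>T_0$}\}\,.
\end{equation*}
\end{defi}
\noindent Above $T_c$ there is neither long--range order nor the algebraic order of a Berezinskii--Kosterlitz--Thouless phase.

\subsection{Results}
Our main result is that the exact critical temperature vanishes in the high--density limit.

\begin{thm}\label{thm:1}
Let $V$ be admissible. Then $T_c(\mu)=0$ for $\mu<0$, and there is a constant $C$, depending only on $V$ and $d$, such that
\begin{equation}\label{eq:thm1}
T_c(\mu)\le C\,\frac{\log(2+\mu)}{(1+\mu)^{1/4}}\qquad\text{for all }\mu\ge0\,.
\end{equation}
\end{thm}
\noindent Hence, whatever superconducting phase the Hamiltonian \eqref{eq:H} has is confined under a dome of finite height. At any fixed temperature, it is destroyed by compressing the gas. In units of the Fermi energy, \eqref{eq:thm1} reaches down to temperatures of order $\mu^{-5/4}\log\mu$. The statement for $\mu<0$ is elementary and of a well--known type \cite{FP2,VW}. The bound \eqref{eq:thm1} follows from the next theorem.

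\begin{thm}\label{thm:2}
Let $V$ be admissible. There is a constant $C_0$, depending only on $V$ and $d$, with the following property. Let $\mu\ge0$ and $T>0$, put $k=\sqrt{\mu+T}$, and assume
\begin{equation}\label{eq:regime}
k\ge C_0\,,\qquad T\ge C_0\,k^{-1/2}\log k\,,\qquad L\ge100\,k^2\,.
\end{equation}
Then, for $A$ and $B$ as in Definition~\ref{def:Tc},
\begin{equation}\label{eq:thm2}
|\langle AB\rangle|\le C_R\,2^m\,\E^{-|x-y|/k^2}\,,
\end{equation}
where $C_R$ depends only on $R$ and $d$.
\end{thm}

\begin{cor}\label{cor:1}
Assume \eqref{eq:regime}. Let $\alpha\in C_c^\infty(\R^d)$, let $\alpha_L$ be its periodization, and for spins $\sigma,\sigma'$ and $q\in(2\pi/L)\Z^d$ set
\begin{equation*}
P=\iint_{\Lambda^2}\E^{\I q\cdot x}\alpha_L(x-y)\,c_\sigma(x)c_{\sigma'}(y)\,\D x\,\D y\,.
\end{equation*}
Then $\langle P^*P\rangle\le C_\alpha k^{2d}L^d$.
\end{cor}
\noindent Off--diagonal long--range order \cite{yang} would mean that $\langle P^*P\rangle$ is of order $L^{2d}$. It is thus excluded for pairs of any spin, angular momentum and total momentum.

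\begin{rmk}{\rm (What is not proven)}\\
Our rate is polynomial, whereas BCS theory predicts the much faster decay \eqref{eq:bcs}. We do not claim that the exponent $1/4$ or the correlation length in \eqref{eq:thm2} is optimal. We also do not prove that $T_c(\mu)>0$ for some $\mu$. Theorem~\ref{thm:1} establishes the high--density side of the dome, not the existence of the superconducting phase.
\end{rmk}

\begin{rmk}{\rm (The assumptions)}\\
The sign of $\hat V$ and the symmetry between the two spins in \eqref{eq:H} make the measure $\nu$ in \eqref{eq:nu} below positive. This is essential for our method. Only a finite power of decay of $\hat V$, depending on $d$, is used. Some regularity of $V$ is needed already in BCS theory, where $T_c^{\mathrm{BCS}}$ can diverge as $\mu\to\infty$ for singular potentials \cite{henheik}. Coulomb and Yukawa potentials are not covered here.
\end{rmk}

\section{Proofs}\label{sec:proofs}
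Our starting point is the sine--Gordon transformation, which Fr\"ohlich and Park \cite{FP1,FP2} developed for charge--symmetric quantum gases. It represents the system as free fermions in a random imaginary potential. We will know almost nothing about the law of this potential, apart from one inequality (Lemma~\ref{lem:dom}). Throughout, $c$ and $C$ are positive constants depending only on $V$ and $d$.

Write $H=H_0+I$, where $H_0$ is the second quantization of $K=-\Delta-\mu$ and
\begin{equation*}
I=\frac12\sum_{i,j}\sigma_i\sigma_j\,w(x_i-x_j)\ge0\,,\qquad w=-2V_L\,.
\end{equation*}
We use only the sign of the Fourier coefficients of $w$ and an upper bound on them. Both are preserved if we discard the coefficients with $|q|>M$. As $M\to\infty$, the truncated $I$ converges in norm for each particle number, and $I\ge0$ controls the sum over particle numbers. So the Gibbs states converge, and we may assume that $w$ is a trigonometric polynomial.

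Let $\delta=\beta/n$. Since $\E^{-tH_0}$ is trace class for all $t>0$ and $I\ge0$, the Trotter product
\begin{equation*}
W_n=\big(\E^{-\delta H_0/2}\,\E^{-\delta I}\,\E^{-\delta H_0/2}\big)^n
\end{equation*}
converges to $\E^{-\beta H}$ in trace norm \cite{NZ}. It suffices to prove our bounds for the state $W_n/Z_n$, where $Z_n=\tr W_n$, for all large $n$. How large $n$ has to be may depend on all other parameters.

Let $\phi=(\phi_1,\dots,\phi_n)$ be independent, real, centered Gaussian fields on $\Lambda$ with covariance $\delta\,w(x-y)$. We denote their law by $\mathbb P$ and its expectation by $\mathbb E$. This is a finite--dimensional Gaussian measure on smooth functions, and
\begin{equation*}
\E^{-\delta I}=\mathbb E\exp\Big(-\I\sum_i\sigma_i\phi_j(x_i)\Big)\,.
\end{equation*}
Put $\tau_j=(j-\frac12)\delta$. Let $U(\tau,\tau')$ be the evolution on $L^2(\Lambda)$ generated by $-K$, interrupted at each time $\tau_j$ by multiplication with $\E^{-\I\phi_j}$. We call these interruptions \emph{kicks}. The two spins evolve with $U$ and with its complex conjugate. Hence, with $U=U(\beta,0)$,
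\begin{equation}\label{eq:nu}
\D\nu=Z_n^{-1}\,|\det(1+U)|^2\,\D\mathbb P
\end{equation}
is a probability measure. The determinant is real analytic in $\phi$ and non--zero at $\phi=0$, so it is non--zero almost surely.

On $\mathcal H=L^2([0,\beta]\times\Lambda)$ let $D_\phi=\partial_\tau+K$. Its domain consists of the functions $u$ that lie in $H^1_\tau L^2_x\cap L^2_\tau H^2_x$ between kicks and satisfy
\begin{equation*}
u(\tau_j+)=\E^{-\I\phi_j}u(\tau_j-)\,,\qquad u(\beta)=-u(0)\,.
\end{equation*}
For large $\lambda$ the operator $D_\phi+\lambda$ has a compact inverse, so $D_\phi$ is Fredholm of index zero. If $\det(1+U)\neq0$, then $G=D_\phi^{-1}$ exists and has the bounded operator--valued kernel
\begin{equation}\label{eq:G}
G(\tau,\tau')=\mathbf 1_{\tau>\tau'}\,U(\tau,\tau')-U(\tau,0)\,(1+U)^{-1}\,U(\beta,\tau')\,.
\end{equation}

A \emph{test vector} is a product $f=f_0\otimes\pi$, where $\|f_0\|_{L^2(\Lambda)}\le1$ and $\pi$ is a probability measure on $[0,\beta]$. It either has a bounded density, in which case $f\in\mathcal H$, or it is a point mass. Statements about point masses are meant for almost every choice of the times. For $m$--tuples $\bg,\bff$ of test vectors we define the minor
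\begin{equation*}
G(\bg,\bff)=\det\big[\langle g_i,Gf_j\rangle\big]_{i,j=1}^m\,.
\end{equation*}
By Wick's theorem, $\det(1+U)\,G(\bg,\bff)$ equals, up to sign, the trace of the second quantized evolution of one spin species, with annihilation operators for the $g_i$ and creation operators for the $f_j$ inserted at their times.

The following a priori bound is a form of Gaussian domination (cf.~\cite{FP1,DLS}). It matters for us that it holds in the presence of arbitrary minors.

\begin{lem}\label{lem:dom}
For $n$ large enough, all $m\ge0$, all $m$--tuples $\bg,\bff$ of test vectors and every real linear functional $l$ of $\phi$,
\begin{equation*}
\int|G(\bg,\bff)|^2\,\E^{l(\phi)}\,\D\nu\le4^m\,\E^{\mathbb E\,l^2/2}\,.
\end{equation*}
\end{lem}
\begin{proof}
By Minkowski's inequality it suffices to treat point masses. The quantity $|\det(1+U)\,G(\bg,\bff)|^2$ is then, up to sign, a trace over both spin species, with operators of norm at most one inserted at $2m$ times. Write $l(\phi)=\sum_j\int u_j\phi_j$. Taking the expectation against $\E^{l}$ produces the factor $\E^{\mathbb E l^2/2}$ and replaces the $j$--th kick by
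\begin{equation*}
\E^{-\delta I/2}\,\exp\Big(-\I\delta\sum_i\sigma_i\,(w*u_j)(x_i)\Big)\,\E^{-\delta I/2}\,.
\end{equation*}
The middle factor is unitary. We thus obtain the trace of a cyclic product of $n$ time slices, separated by unitaries, and we apply H\"older's inequality for Schatten norms. A slice without insertions is $\E^{-\delta I/2}\E^{-\delta H_0}\E^{-\delta I/2}$, and its $n$--norm is $Z_n^{1/n}$. A slice with insertions has $n$--norm at most $(\tr\E^{-\beta H_0})^{1/n}$, by $I\ge0$ and H\"older's inequality again. Since $Z_n$ converges to a positive number, this is at most $2Z_n^{1/n}$ for large $n$. At most $2m$ slices contain insertions, so the trace is bounded by $4^mZ_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{sub:thm2}
The proof is based on three lemmas. Lemma~\ref{lem:large} shows that large fields are rare, Lemma~\ref{lem:small} that fermions propagate poorly through small fields, and Lemma~\ref{lem:dec} that a charged minor vanishes once this propagation is switched off. We state them, deduce the theorem, and prove them in Sections~\ref{sub:large}--\ref{sub:dec}. The division into large and small fields is a standard device of constructive field theory (see, e.g., \cite{BF}). Here, however, we do not construct the measure $\nu$. All terms are estimated inside $L^2(\nu)$.

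We assume \eqref{eq:regime}, set $\kappa=1+T$, and take $\delta\le1/k$. Note that $\beta\le k$ and $\kappa\le2k^2$.

\medskip\noindent\textit{Eikonal phases.} Fix $\zeta\in C_c^\infty(\R^2)$, supported in the unit disc and equal to $1$ near the origin. Let
\begin{equation}\label{eq:h}
h_0(t,s)=\frac{\zeta(\kappa t,\kappa s)}{2\pi(t-\I s)}\,,\qquad\text{so that}\qquad(\partial_t-\I\partial_s)h_0=\delta_0+\kappa h_1\,.
\end{equation}
Here $\delta_0$ is the Dirac measure and $h_1(t,s)=\kappa\,\zeta_1(\kappa t,\kappa s)$ with a fixed $\zeta_1\in C_c^\infty(\R^2)$. Let $\mathcal P$ be a $1$--net in the sphere $\{|p|=k\}$ with at most $Ck^{d-1}$ points. We extend $\phi_j$ periodically to $j\in\Z$ and define, for $p\in\mathcal P$,
\begin{equation*}
\chi_p[\phi](\tau,x)=-\I\sum_{j\in\Z}\int_\R h_0(\tau-\tau_j,s)\,\phi_j(x-2sp)\,\D s\,.
\end{equation*}
We define $\rho_p[\phi]$ in the same way with $h_1$ in place of $h_0$. Both functions are $\beta$--periodic in $\tau$, and \eqref{eq:h} gives
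\begin{equation}\label{eq:eik}
(\partial_\tau-2\I p\cdot\nabla)\chi_p=\kappa\rho_p\quad\text{between kicks}\,,\qquad\chi_p(\tau_j+)-\chi_p(\tau_j-)=-\I\phi_j\,.
\end{equation}
So $\E^{\chi_p}$ approximately gauges away the field for a particle with velocity $2p$. This idea goes back to Schwinger \cite{schwinger} and underlies functional bosonization \cite{kopietz}.

\medskip\noindent\textit{Good and bad boxes.} Divide $\Lambda$ into cubic boxes $b$ of side $\ell\in[k^2,2k^2]$. Let $|b-b'|$ be their maximum--norm distance in units of $\ell$. Let $(\eta_b)$ be a partition of unity with uniformly bounded derivatives of each order, with $\eta_b$ supported within distance $\ell/10$ of $b$. Let $\tilde\eta_b$ be similar cutoff functions, equal to $1$ near $\supp\eta_b$ and supported within distance $\ell/5$ of $b$. Fix $r=2d+10$ and put
\begin{equation*}
\eps=C_1\,k^{-1/2}\log k\,.
\end{equation*}
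The box $b$ is \emph{good} if, for all $p\in\mathcal P$, the functions $\chi_p[\eta_b\phi]$ and $\rho_p[\eta_b\phi]$ and their $x$--derivatives up to order $r$ are bounded by $\eps$ everywhere. Otherwise it is \emph{bad}. These functions vanish at distance more than $\ell$ from $b$.

\begin{lem}\label{lem:large}
For every $\vartheta>0$ one can choose $C_1$, depending only on $\vartheta$, $V$ and $d$, such that for every set $\mathcal S$ of boxes and all $m$--tuples $\bg,\bff$ of test vectors,
\begin{equation*}
\big\|\mathbf 1_{\{\text{\rm all boxes of $\mathcal S$ are bad}\}}\,G(\bg,\bff)\big\|_{L^2(\nu)}\le2^m\,\vartheta^{|\mathcal S|}\,.
\end{equation*}
\end{lem}

\begin{lem}\label{lem:small}
There is a constant $C_2$ such that the following holds if $\eps\le\min(1,T)/C_2$. Let $\phis$ be the sum of $\eta_b\phi$ over any set of good boxes. Then $D_{\phis}$ is invertible, and for $|b-b'|\ge5$ and almost all $\tau,\tau'$ its inverse $\Gs$ satisfies
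\begin{equation*}
\big\|\tilde\eta_b\,\Gs(\tau,\tau')\,\tilde\eta_{b'}\big\|_{H^{-d-2}\to H^{d+2}}\le k^C\,\E^{-c\sqrt k\,|b-b'|}\,.
\end{equation*}
\end{lem}

We will choose $\vartheta$ depending only on $d$. This fixes $C_1$, and we then take $C_0$ so large that Lemma~\ref{lem:small} applies.

\medskip\noindent\textit{Clusters.} Let $\bg,\bff$ be $m$--tuples of test vectors in $\mathcal H$. Suppose each vector is assigned to one of the points $x$, $y$, and is supported within distance $R$ of that point. Suppose also that
\begin{equation}\label{eq:unbalanced}
\text{more of the $f_j$ than of the $g_i$ are assigned to $y$.}
\end{equation}
Let $\mathcal S_0$ be the set of boxes within distance $R$ of $x$ or $y$. Given $\phi$, let $\mathcal B$ be the union of $\mathcal S_0$ and the set of bad boxes. A \emph{cluster} is a connected component of $\mathcal B$, where $b$ and $b'$ are linked if $|b-b'|\le10$. Let $X_x$ and $X_y$ be the clusters containing $x$ and $y$. We use Lemma~\ref{lem:small} with
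\begin{equation*}
\phis=\sum_{b\notin\mathcal B}\eta_b\phi\,.
\end{equation*}

For a cluster $X$, let $\theta_X^-$ and $\theta_X^+$ be the sums of $\eta_b$ over the boxes at distance at most $1$ and at most $2$ from $X$, respectively. Then $\theta_X^-=1$ near $\supp\eta_b$ for $b\in X$, and $\theta_X^+=1$ near $\supp\theta_X^-$. The supports of the $\theta^+_X$ for different clusters are disjoint. Define
\begin{equation*}
J_X^\pm=[K,\theta_X^\pm]\,,\qquad\Gamma_{YX}=J_Y^+\,\Gs\,J_X^-\quad(X\ne Y)\,.
\end{equation*}
We call the pair $(Y,X)$ an \emph{arrow} from $X$ to $Y$. Subtracting $\Gamma_{YX}$ from $D_\phi$ cancels the wave that $X$ sends to $Y$.

By Lemma~\ref{lem:small}, $\langle\nabla\rangle^{d+1}\Gamma_{YX}$ is a Hilbert--Schmidt operator on $\mathcal H$. So is $G\langle\nabla\rangle^{-d-1}$, by \eqref{eq:G}. Hence $G\Gamma_{YX}$ is trace class. For a set $\mathcal E$ of arrows let $\Gamma_{\mathcal E}=\sum_{e\in\mathcal E}\Gamma_e$, and define the Fredholm determinant on $\mathcal H\oplus\mathbb C^m$
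\begin{equation}\label{eq:F}
F(\mathcal E)=\det\begin{pmatrix}1-G\Gamma_{\mathcal E}&-G\bff\\ \bg^*&0\end{pmatrix}\,.
\end{equation}
Here $\bff$ acts as $(c_j)\mapsto\sum_jc_jf_j$, and $\bg^*$ as $u\mapsto(\langle g_i,u\rangle)_i$. Note that $F(\emptyset)=G(\bg,\bff)$.

\begin{lem}\label{lem:dec}
Let $\mathcal C$ be a set of clusters with $X_x\in\mathcal C$ and $X_y\notin\mathcal C$. If $\mathcal E$ contains all arrows from the complement of $\mathcal C$ into $\mathcal C$, then $F(\mathcal E)=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
In the first three steps we show that, under \eqref{eq:unbalanced},
\begin{equation}\label{eq:key}
\|G(\bg,\bff)\|_{L^2(\nu)}\le C_R\,2^m\,\E^{-|x-y|/k^2}\,.
\end{equation}

\textit{Step 1: Expansion in fixed test vectors.} Let $(e_{b,a})_{a\in\Z^d}$ be the orthonormal Fourier basis of the cube of side $4\ell$ concentric with $b$, extended by zero. Integration by parts gives $\|\eta_be_{b,a}\|_{H^{-d-1}}\le k^C\langle a\rangle^{-d-1}$. Let $\Omega$ be the set of parameters $\omega=(b,a,\tau,b',a',\tau')$. Let $f_\omega$ and $g_\omega$ be the test vectors $e_{b,a}$ at time $\tau$ and $e_{b',a'}$ at time $\tau'$, respectively. Expanding each $\eta_b\Gamma_{YX}\eta_{b'}$ in these bases, we obtain
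\begin{equation*}
\Gamma_{YX}=\int_\Omega|f_\omega\rangle\langle g_\omega|\,\D\gamma_{YX}(\omega)
\end{equation*}
with a complex measure $\gamma_{YX}$. Only boxes $b$ within distance $3$ of $Y$ and $b'$ within distance $3$ of $X$ contribute, so $|b-b'|\ge5$. By Lemma~\ref{lem:small}, the density of $\gamma_{YX}$ with respect to $\D\tau\,\D\tau'$ is at most
\begin{equation*}
k^C\,\E^{-c\sqrt k|b-b'|}\,\langle a\rangle^{-d-1}\langle a'\rangle^{-d-1}\,.
\end{equation*}
Consequently there are positive measures $\lambda_{bb'}$ on $\Omega$, indexed by pairs with $|b-b'|>10$ and \emph{independent of $\phi$}, such that for $k$ large enough
\begin{equation}\label{eq:lambda}
|\gamma_{YX}|\le\sum_{b\in Y,\;b'\in X}\lambda_{bb'}\,,\qquad\lambda_{bb'}(\Omega)\le\vartheta^{|b-b'|}\,.
\end{equation}

We multiply measures on $\Omega$ by taking symmetrized tensor products. On the resulting commutative algebra we define a linear functional by $\Phi(1)=G(\bg,\bff)$ and
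\begin{equation*}
\Phi(\gamma_1\cdots\gamma_j)=\int G\big((\bg,g_{\omega_1},\dots,g_{\omega_j}),(\bff,f_{\omega_1},\dots,f_{\omega_j})\big)\,\D\gamma_1(\omega_1)\cdots\D\gamma_j(\omega_j)\,.
\end{equation*}
Let $|\Phi|$ be defined in the same way, with the absolute value of the minor. For fixed $\phi$, Hadamard's inequality shows that both functionals converge on exponential series. Fredholm's expansion of the determinant \eqref{eq:F} in minors \cite{simon} reads
\begin{equation}\label{eq:fredholm}
F(\mathcal E)=\Phi\Big(\prod_{e\in\mathcal E}\E^{-\gamma_e}\Big)\,.
\end{equation}

\textit{Step 2: Only connected terms survive.} Expand
\begin{equation*}
1=\prod_{e}\big[(1-\E^{-\gamma_e})+\E^{-\gamma_e}\big]\,,
\end{equation*}
where the product is over all arrows. In a given term, call $e$ \emph{open} if it carries the factor $1-\E^{-\gamma_e}$. Let $\mathcal C$ be the set of clusters from which $X_x$ can be reached along open arrows, including $X_x$. No arrow from the complement of $\mathcal C$ into $\mathcal C$ is open. If $X_y\notin\mathcal C$, then $\Phi$ therefore vanishes on this term, by \eqref{eq:fredholm} and Lemma~\ref{lem:dec}.

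Now fix $\mathcal C\ni X_y$. The arrows ending outside $\mathcal C$ are unconstrained, and summing over their two states gives $1$. The open arrows inside $\mathcal C$ contain a spanning tree $\mathcal T$ of $\mathcal C$ directed towards $X_x$. We now bound total variations degree by degree. For an arrow of $\mathcal T$, the factor $1-\E^{-\gamma}$ is dominated by $|\gamma|\E^{|\gamma|}$. For any other arrow ending in $\mathcal C$, the sum of its two states is dominated by $2\E^{|\gamma|}-1$, hence by $\E^{2|\gamma|}$. This gives
\begin{equation*}
|G(\bg,\bff)|\le\sum_{\mathcal C\ni X_x,X_y}\;\sum_{\mathcal T}\,|\Phi|\Big(\prod_{e\in\mathcal T}|\gamma_e|\;\exp\Big(2\sum_{e\text{ ends in }\mathcal C}|\gamma_e|\Big)\Big)\,.
\end{equation*}

Insert \eqref{eq:lambda}, and let $\mathcal S$ be the set of all boxes in the clusters of $\mathcal C$. Each arrow of $\mathcal T$ now comes with a \emph{long} edge $(b,b')$, meaning $|b-b'|>10$. We complete these edges to a tree $\mathfrak t$ on $\mathcal S$ by adding, in each cluster, a fixed spanning tree whose edges have length at most $10$. Different terms give different pairs $(\mathcal S,\mathfrak t)$. Root $\mathfrak t$ at the box $b_x$ containing $x$, and write each edge as $(b,b')$ with $b$ closer to the root. Then
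\begin{equation}\label{eq:pointwise}
|G(\bg,\bff)|\le\sum_{\mathcal S\supset\mathcal S_0}\mathbf 1_{\{\text{all boxes of $\mathcal S\setminus\mathcal S_0$ are bad}\}}\sum_{\mathfrak t}\,|\Phi|\Big(\prod_{(b,b')\in\mathfrak t\text{ long}}\lambda_{bb'}\;\exp\Big(2\sum_{b\in\mathcal S}\sum_{b'}\lambda_{bb'}\Big)\Big)\,,
\end{equation}
where we have enlarged the sums to all sets $\mathcal S\supset\mathcal S_0$ and all trees on $\mathcal S$.

\textit{Step 3: Summation.} In \eqref{eq:pointwise}, only the indicator functions and the minors depend on $\phi$. We take the $L^2(\nu)$--norm and use Minkowski's inequality and Lemma~\ref{lem:large}. Each factor $\lambda_{bb'}$ enlarges the minor by one row and one column, so it contributes at most $2\vartheta^{|b-b'|}$. For small $\vartheta$ the exponential contributes at most $\E^{|\mathcal S|}$. The term $(\mathcal S,\mathfrak t)$ is thus bounded by
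\begin{equation*}
2^m\,\vartheta^{|\mathcal S|-|\mathcal S_0|}\,\E^{|\mathcal S|}\prod_{(b,b')\in\mathfrak t\text{ long}}2\vartheta^{|b-b'|}\;\le\;2^m\,\E\,\vartheta^{-|\mathcal S_0|}\prod_{(b,b')\in\mathfrak t}2\E\,\vartheta^{|b-b'|/10}\,.
\end{equation*}
The tree connects $b_x$ to the box $b_y$ containing $y$. We can therefore extract a factor $\exp(-2\sqrt d\,|b_x-b_y|)\le C\E^{-|x-y|/k^2}$, at the price of replacing the edge weights by
\begin{equation*}
u(b-b')=2\E\,\big(\E^{2\sqrt d}\,\vartheta^{1/10}\big)^{|b-b'|}\,.
\end{equation*}
Choose $\vartheta=\vartheta(d)$ such that $\sum_{b\in\Z^d\setminus\{0\}}u(b)\le1/\E$. The sum $z_j$ of the weights of all trees rooted at $b_x$ of depth at most $j$ satisfies $z_0=1$ and $z_{j+1}\le\exp(z_j/\E)$. Hence $z_j\le\E$ for all $j$. Since $|\mathcal S_0|\le C(1+R)^d$, this proves \eqref{eq:key}.

\textit{Step 4: Conclusion.} We may assume that $AB$ conserves the particle number of each spin, since otherwise its expectation vanishes. Insert the factors of $AB$ into $W_n$ at times averaged over disjoint short intervals near $\tau=0$, in the order in which they occur in $AB$. By Wick's theorem for each spin, as these intervals shrink to $0$,
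\begin{equation}\label{eq:AB}
\frac{\tr(W_nAB)}{Z_n}=\pm\lim\int G(\bg_+,\bff_+)\,\overline{G(\bar\bg_-,\bar\bff_-)}\,\D\nu\,.
\end{equation}
Here $\bg_\sigma$ and $\bff_\sigma$ collect the test vectors of the annihilation and creation operators of spin $\sigma$. The sizes of the two minors add up to $m$. Assign the vectors coming from $A$ to $x$ and those coming from $B$ to $y$. Since $A$ is charged, one of the two minors satisfies \eqref{eq:unbalanced}, possibly after interchanging $x$ and $y$. Apply the Cauchy--Schwarz inequality, and use \eqref{eq:key} for this minor and Lemma~\ref{lem:dom} with $l=0$ for the other. Letting $n\to\infty$ gives \eqref{eq:thm2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1} and Corollary~\ref{cor:1}}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\mu\ge0$. The function $k^{-1/2}\log k$ is decreasing for $k\ge\E^2$. So for large $\mu$ the first two conditions in \eqref{eq:regime} hold for all $T\ge C_0\mu^{-1/4}\log\mu$. They also hold for every $\mu\ge0$ once $T$ exceeds a constant. Hence \eqref{eq:thm1} follows from Theorem~\ref{thm:2}.

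Let $\mu<0$. The representation \eqref{eq:AB} remains valid. We have the pointwise bound $|U(\tau,\tau')f|\le\E^{-(\tau-\tau')K}|f|$, and $(1+U)^{-1}$ in \eqref{eq:G} is a convergent geometric series. For normalized $f,g$ whose supports are at distance $\varrho\ge0$, the Davies--Gaffney bound for the heat semigroup gives $\langle|g|,\E^{-tK}|f|\rangle\le\E^{\mu t-\varrho^2/4t}$. Summing the series,
\begin{equation*}
|\langle g,G(\tau,\tau')f\rangle|\le C_{T,\mu}\,\E^{-\varrho\sqrt{|\mu|/2}}\,,
\end{equation*}
uniformly in $\phi$, $n$ and $L$. Every term in the Leibniz expansion of a minor satisfying \eqref{eq:unbalanced} contains an entry with $\varrho\ge|x-y|-2R$. So the gas is normal at every $T>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Using a partition of unity on the unit scale in the variable $x$, write $P=\sum_zP_z$, where $z$ runs over a grid of $O(L^d)$ points. The kernel of $P_z$ has trace norm at most $C_\alpha$, since it is smooth up to the unitary factor $\E^{\I q\cdot x}$. Both of its variables are supported within a distance $R=R(\alpha)$ of $z$. By the singular value decomposition, $P_z$ is a linear combination of charged monomials, $R$--localized at $z$, whose coefficients have absolute sum at most $C_\alpha$. Theorem~\ref{thm:2} gives $|\langle P_z^*P_{z'}\rangle|\le C_\alpha\E^{-|z-z'|/k^2}$, and we sum over $z$ and $z'$.
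\end{proof}

\subsection{Proof of Lemma~\ref{lem:large}}\label{sub:large}
\begin{proof}[Proof of Lemma~\ref{lem:large}]
For a complex linear functional $l(\phi)=\sum_{j=1}^n\int u_j\phi_j$ we put
\begin{equation*}
\|l\|^2=\delta\sum_{j=1}^n\|u_j\|^2_{H^{-3r}(\Lambda)}\,.
\end{equation*}
The map $v\mapsto(\eta_bv)_b$ is bounded from $H^{3r}$ to $\ell^2(H^{3r})$, and $|\hat V(q)|\le C\langle q\rangle^{-6r}$. By duality, any family $(l_b)$ of functionals satisfies
\begin{equation}\label{eq:orth}
\mathbb E\,\Big|\sum_bl_b(\eta_b\phi)\Big|^2\le C_3\sum_b\|l_b\|^2\,,
\end{equation}
with $C_3$ depending only on $V$ and $d$. Let $\mathcal L_b$ be the set of the functionals
\begin{equation*}
\phi\mapsto\partial_x^\alpha\chi_p[\phi](\tau,x)\qquad\text{and}\qquad\phi\mapsto\partial_x^\alpha\rho_p[\phi](\tau,x)\,,
\end{equation*}
with $|\alpha|\le r$, $p\in\mathcal P$, $\tau$ not a kick time, and $x$ within distance $\ell$ of $b$. The box $b$ is bad if and only if $|l(\eta_b\phi)|>\eps$ for some $l\in\mathcal L_b$.

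\textit{Step 1: Size of the functionals.} Let $h(t,\omega)$ denote $\int h_i(t,s)\E^{-\I s\omega}\D s$ for $i=0$ or $i=1$. We claim that
\begin{equation}\label{eq:hbounds}
|h(t,\omega)|\le\frac{C\,\mathbf 1_{|t|\le1/\kappa}}{(1+|t\omega|)^2}\,,\qquad|\partial_th(t,\omega)|\le C(\kappa+|\omega|)\quad(t\ne0)\,,
\end{equation}
and that the total variation of $t\mapsto h(t,\omega)$ is at most $C$. For $i=1$ this follows from the scaling form of $h_1$. For $i=0$, the transform of $1/(2\pi(t-\I s))$ is $\operatorname{sgn}(t)\mathbf 1_{t\omega>0}\,\E^{-t\omega}$. The cutoff $\zeta$ convolves it in $\omega$ with a rapidly decaying function of width $\kappa\le1/|t|$, which gives the first bound. The other two statements follow from it and from \eqref{eq:h}, which says that $(\partial_t+\omega)h$ is a unit point mass at $t=0$ plus $\kappa$ times the transform of $h_1$.

The functionals in $\mathcal L_b$ multiply the Fourier mode $q$ of $\phi_j$ by $q^\alpha h(\tau-\tau_j,2p\cdot q)$, up to a phase. Since $1/\kappa<\beta$, at most two periodic copies of each $j$ contribute. By \eqref{eq:hbounds},
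\begin{equation*}
\delta\sum_{j\in\Z}|h(\tau-\tau_j,\omega)|^2\le C\delta+\frac{C}{1+|\omega|}\,.
\end{equation*}
Therefore every $l\in\mathcal L_b$ satisfies
\begin{equation}\label{eq:size}
\|l\|^2\le C\delta+\frac C{L^d}\sum_q\frac{\langle q\rangle^{-d-1}}{1+|p\cdot q|}\le C\,\frac{\log k}k=:\sigma^2\,.
\end{equation}
We could replace the sum by an integral because $L\ge k$. The factor $1/k$ in \eqref{eq:size} is the gain from the large Fermi velocity.

\textit{Step 2: Covering numbers.} The same computation shows that the functionals are Lipschitz in $x$ with respect to $\|\cdot\|$, with constant $C$. Consider now two functionals $l_\tau,l_{\tau'}$ that differ only in the time. The intervals between $\tau-\tau_j$ and $\tau'-\tau_j$ cover each point at most $1+|\tau-\tau'|/\delta$ times. So the bound on the total variation gives
\begin{equation*}
\|l_\tau-l_{\tau'}\|^2\le C(|\tau-\tau'|+\delta)\,.
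\end{equation*}
If no kick lies between $\tau$ and $\tau'$, the second bound in \eqref{eq:hbounds} also gives $\|l_\tau-l_{\tau'}\|^2\le Ck^2|\tau-\tau'|$. To cover $\mathcal L_b$ by balls of radius $\varrho\le1$, use the first estimate if $\varrho^2\ge C\delta$ with a suitable $C$. Otherwise $n\le C\beta/\varrho^2$, and we use the second estimate between consecutive kicks. In both cases $(k/\varrho)^C$ balls suffice, uniformly in $n$.

\textit{Step 3: Chaining.} We follow Dudley's argument \cite{dudley}. Taking differences of successive approximations from $2^{-i}\sigma$--nets, we write each $l\in\mathcal L_b$ as $l=\sum_{i\ge0}l_i$. Here $\|l_i\|\le3\cdot2^{-i}\sigma$, and $l_i$ belongs to a fixed set of at most $(2^ik)^C$ functionals. If $|l(\eta_b\phi)|>\eps$, then $|l_i(\eta_b\phi)|\ge2^{-i/2}\eps/4$ for some $i$. Now take real and imaginary parts with both signs, and normalize. We obtain sets $\mathcal M_{b,i}$ of at most $(2^ik)^C$ real functionals of norm at most $1$, such that if $b$ is bad, then
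\begin{equation*}
l(\eta_b\phi)\ge t_i:=\frac{2^{i/2}\eps}{24\,\sigma}\qquad\text{for some $i$ and some }l\in\mathcal M_{b,i}\,.
\end{equation*}
Consequently
\begin{equation*}
\mathbf 1_{\{b\text{ is bad}\}}\le\sum_{i\ge0}\sum_{l\in\mathcal M_{b,i}}\exp\Big(\frac{t_i}{C_3}\big(l(\eta_b\phi)-t_i\big)\Big)\,.
\end{equation*}
Multiply these inequalities over $b\in\mathcal S$, and apply Lemma~\ref{lem:dom} and \eqref{eq:orth} to each term. The result is
\begin{equation*}
\int\mathbf 1_{\{\text{all boxes of $\mathcal S$ are bad}\}}\,|G(\bg,\bff)|^2\,\D\nu\le4^m\Big(\sum_{i\ge0}(2^ik)^C\,\E^{-t_i^2/2C_3}\Big)^{|\mathcal S|}\,.
\end{equation*}
Since $t_i^2\ge c\,C_1^2\,2^i\log k$, the last sum is at most $\vartheta^2$ if $C_1$ is large enough.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}\label{sub:small}
\begin{proof}[Proof of Lemma~\ref{lem:small}]
Write $D=D_{\phis}$, $\chi_p=\chi_p[\phis]$ and $\rho_p=\rho_p[\phis]$. At each point only a bounded number of boxes contribute to these functions. So they and their $x$--derivatives up to order $r$ are bounded by $C\eps$.

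\textit{Step 1: The gauge transformation.} For $z\in\Z^d$ let $\Pi_z$ be the projection onto momenta in $z+[0,1)^d$. We need an elementary version of the Calder\'on--Vaillancourt theorem \cite{CV}. If the functions $a_z$ on $\Lambda$ have derivatives up to order $|s|+d+1$ bounded by $1$, where $s$ is an integer, then
\begin{equation}\label{eq:CV}
\Big\|\sum_za_z\Pi_z\Big\|_{H^s\to H^s}\le C_s\,.
\end{equation}
Indeed, repeated commutation with the momentum operator gives $\|\Pi_{z'}a_z\Pi_z\|\le C_s\langle z-z'\rangle^{-|s|-d-1}$, and \eqref{eq:CV} follows from Schur's test.

Let $p(z)$ be a point of $\mathcal P$ closest to $z$, and define
\begin{equation*}
E(\tau)=\sum_z\E^{\chi_{p(z)}(\tau,\cdot)}\,\Pi_z\,.
\end{equation*}
By \eqref{eq:CV}, $\|E(\tau)-1\|\le C\eps$ on $H^s$ for $|s|\le d+6$. Let $D_0$ be the operator $D_\phi$ for $\phi=0$, and let $G_0=D_0^{-1}$. By the jump relation in \eqref{eq:eik}, $E$ maps the domain of $D_0$ into the domain of $D$. By the differential equation in \eqref{eq:eik}, we have $DE=ED_0+Q$ with
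\begin{equation*}
Q=\sum_z\E^{\chi}\Big(\kappa\rho-\Delta\chi-\nabla\chi\cdot\nabla\chi-2\I\,\nabla\chi\cdot\big(-\I\nabla-p(z)\big)\Big)\Pi_z\,,
\end{equation*}
where $\chi=\chi_{p(z)}$ and $\rho=\rho_{p(z)}$ in the $z$--th term.

For a momentum $q\in z+[0,1)^d$,
\begin{equation*}
|q-p(z)|\le C+\big||q|-k\big|\le C+\frac{|q^2-\mu|+T}{k}\,.
\end{equation*}
The operator $D_0$ is diagonal in frequency and momentum. By the antiperiodic boundary condition, its eigenvalues have modulus at least $c\,(T+|q^2-\mu|)$. With \eqref{eq:CV} we conclude that
\begin{equation*}
\|QG_0\|\le C\eps\,(1+T^{-1})\qquad\text{on }L^2_\tau H^s_x\,,\quad|s|\le d+4\,.
\end{equation*}
If $C_2$ is large enough, then $DEG_0=1+S$ with $\|S\|\le1/2$ on these spaces. Thus $D$ is surjective. It has index zero, so it is invertible, and
\begin{equation}\label{eq:Gs}
\Gs=E\,G_0\,(1+S)^{-1}\,.
\end{equation}

\textit{Step 2: Mapping properties.} The kernel of $G_0$ in time and momentum is bounded by $1$, and $\beta\le k$. From \eqref{eq:Gs} and the corresponding bounds for $G_0$ we obtain, for $|s|\le d+3$, that
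\begin{equation}\label{eq:maps}
\Gs:L^2_\tau H^s_x\to L^2_\tau H_x^{s+2}\,,\qquad\Gs:L^2_\tau H^s_x\to L^\infty_\tau H^s_x\,,\qquad\Gs:L^1_\tau H^s_x\to L^2_\tau H^s_x
\end{equation}
with norms at most $k^C$. For the third map we used the identity $\Gs=(E-\Gs Q)\,G_0E^{-1}$, the fact that $Q$ is of first order, and the first map at the index $s-1$.

On $\mathcal H$, \eqref{eq:Gs} gives $\|\Gs\|\le C/T$ and $\|\langle\nabla\rangle\Gs\|\le Ck/T\le Ck^{3/2}$. We now use the Combes--Thomas argument \cite{CT}. For a smooth real function $\psi$ on $\Lambda$,
\begin{equation*}
\E^{\psi}D\E^{-\psi}=D+2\nabla\psi\cdot\nabla+\Delta\psi-|\nabla\psi|^2\,.
\end{equation*}
If $|\nabla\psi|+|\Delta\psi|\le ck^{-3/2}$, a Neumann series gives $\|\E^\psi\Gs\E^{-\psi}\|\le C/T$. Taking for $\psi$ a multiple of a mollified distance function, we get for $\Lambda_1,\Lambda_2\subset\Lambda$
\begin{equation}\label{eq:CT}
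\|\mathbf 1_{\Lambda_1}\Gs\mathbf 1_{\Lambda_2}\|_{\mathcal H\to\mathcal H}\le Ck\,\exp\big(-ck^{-3/2}\operatorname{dist}(\Lambda_1,\Lambda_2)\big)\,.
\end{equation}

\textit{Step 3: Smoothing away from the diagonal.} Let $M=d+4$. Choose cutoff functions $\theta_0=\tilde\eta_b,\theta_1,\dots,\theta_M$, each equal to $1$ near the support of the preceding one, and all supported within distance $\ell$ of $b$. Choose $\theta_0',\dots,\theta_M'$ in the same way for $b'$. Put $J_i=[K,\theta_i]$ and $J_i'=[K,\theta_i']$. These are first order differential operators. For cutoff functions $\theta,\theta'$ with disjoint supports,
\begin{equation*}
\theta\Gs\theta'=\Gs[K,\theta]\Gs\theta'=-\theta\Gs[K,\theta']\Gs\,.
\end{equation*}
Applying these identities repeatedly, we find
\begin{equation*}
\tilde\eta_b\Gs\tilde\eta_{b'}=\pm\,\tilde\eta_b\,(\Gs J_1\cdots\Gs J_M)\;\Gs\;(J_M'\Gs\cdots J_1'\Gs)\,\tilde\eta_{b'}\,.
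\end{equation*}
By \eqref{eq:maps}, the right bracket maps $L^1_\tau H_x^{-d-2}$ to $\mathcal H$ and the left bracket maps $\mathcal H$ to $L^\infty_\tau H_x^{d+2}$, both with norm at most $k^C$. The middle factor acts between two sets at distance at least $(|b-b'|-3)\ell\ge\frac25|b-b'|\,k^2$. By \eqref{eq:CT}, the product has norm at most $k^C\E^{-c\sqrt k|b-b'|}$ from $L^1_\tau H_x^{-d-2}$ to $L^\infty_\tau H_x^{d+2}$. This is the claimed bound on its kernel.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dec}}\label{sub:dec}
\begin{proof}[Proof of Lemma~\ref{lem:dec}]
The determinant \eqref{eq:F} vanishes if there is a non--zero pair $(u,c)$, with $u$ in the domain of $D_\phi$ and $c\in\mathbb C^m$, such that
\begin{equation}\label{eq:null}
(D_\phi-\Gamma_{\mathcal E})u=\sum_jc_jf_j\,,\qquad\langle g_i,u\rangle=0\quad\text{for all }i\,.
\end{equation}
We construct such a pair with $u$ vanishing on the clusters of $\mathcal C$.

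First we solve the problem with these clusters removed. Let $\phi'=\phis+\sum_{X\notin\mathcal C}\sum_{b\in X}\eta_b\phi$, and let $\Gamma'$ be the sum of $\Gamma_e$ over the arrows of $\mathcal E$ that start and end outside $\mathcal C$. The operator $D_{\phi'}-\Gamma'$ is Fredholm of index zero. By \eqref{eq:unbalanced}, the system
\begin{equation*}
(D_{\phi'}-\Gamma')u'=\sum_{f_j\text{ assigned to }y}c_jf_j\,,\qquad\langle g_i,u'\rangle=0\quad\text{for all $g_i$ assigned to $y$}
\end{equation*}
has positive index, so it has a non--zero solution $(u',c)$. We set the remaining $c_j$ equal to zero.

Next we compute $u'$ near the clusters of $\mathcal C$. Let $\theta^-=\sum_{X\notin\mathcal C}\theta_X^-$ and $J^-=[K,\theta^-]$. Since $1-\theta^-$ vanishes wherever $\phi'\ne\phis$, the function $(1-\theta^-)u'$ lies in the domain of $D_{\phis}$. Moreover, $1-\theta^-$ annihilates the $f_j$ assigned to $y$, and $\theta^-J_Y^+=0$ for all $Y$. Hence
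\begin{equation*}
D_{\phis}(1-\theta^-)u'=\Gamma'u'-J^-u'\,.
\end{equation*}
By definition, $\Gamma'u'=\sum_{Y\notin\mathcal C}J_Y^+v_Y$, where $v_Y$ is a sum of terms $\Gs J_X^-u'$ with $X\ne Y$. The function $D_{\phis}v_Y$ vanishes on $\supp\theta_Y^+$, so $J_Y^+v_Y=D_{\phis}\theta_Y^+v_Y$. Applying $\Gs$ gives
\begin{equation*}
(1-\theta^-)u'=\sum_{Y\notin\mathcal C}\theta_Y^+v_Y-\Gs J^-u'\,.
\end{equation*}
In particular,
\begin{equation}\label{eq:incoming}
u'=-\Gs J^-u'\qquad\text{near }\supp\theta_Y^+\text{ for every }Y\in\mathcal C\,.
\end{equation}

Finally, put $u=(1-\sum_{Y\in\mathcal C}\theta_Y^+)u'$. This function vanishes wherever $\phi\ne\phi'$, so it lies in the domain of $D_\phi$. Using \eqref{eq:incoming},
\begin{equation*}
D_\phi u=D_{\phi'}u'-\sum_{Y\in\mathcal C}J_Y^+u'=\sum_jc_jf_j+\Gamma'u'+\sum_{Y\in\mathcal C,\;X\notin\mathcal C}\Gamma_{YX}u'\,.
\end{equation*}
We have $J_X^-u=0$ for $X\in\mathcal C$ and $J_X^-u=J_X^-u'$ for $X\notin\mathcal C$. By the assumption on $\mathcal E$, the last two terms therefore add up to $\Gamma_{\mathcal E}u$. This is the first equation in \eqref{eq:null}. The second holds because $u=0$ on the supports of the $g_i$ assigned to $x$, and $u=u'$ on the supports of those assigned to $y$.

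It remains to check that $(u,c)\ne0$. If $u=0$, then $J^-u'=J^-u=0$. By \eqref{eq:incoming}, $u'$ then vanishes on $\supp\theta_Y^+$ for all $Y\in\mathcal C$. Hence $u'=u=0$, and so $c\ne0$.
\end{proof}

\begin{thebibliography}{00}
\bibitem{bcs} J.~Bardeen, L.~N.~Cooper, J.~R.~Schrieffer. Theory of Superconductivity. \textit{Phys. Rev.} 108, 1175--1204, 1957.

\bibitem{BLPS} N.~Benedikter, S.~Lill, M.~Porta, B.~Schlein. Upper Bound on the Correlation Energy of a Dense Fermi Gas in the Thermodynamic Limit. \textit{arXiv:} 2610.25262, 2026.

\bibitem{BNPSS} N.~Benedikter, P.~T.~Nam, M.~Porta, B.~Schlein, R.~Seiringer. Correlation Energy of a Weakly Interacting Fermi Gas. \textit{Invent. Math.} 225, 885--979, 2021.

\bibitem{BGM} G.~Benfatto, A.~Giuliani, V.~Mastropietro. Fermi Liquid Behavior in the 2D Hubbard Model at Low Temperatures. \textit{Ann. Henri Poincar\'e} 7, 809--898, 2006.

\bibitem{BF} D.~C.~Brydges, P.~Federbush. Debye Screening. \textit{Comm. Math. Phys.} 73, 197--246, 1980.

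\bibitem{CV} A.~P.~Calder\'on, R.~Vaillancourt. A Class of Bounded Pseudo--Differential Operators. \textit{Proc. Natl. Acad. Sci. USA} 69, 1185--1187, 1972.

\bibitem{CHN} M.~R.~Christiansen, C.~Hainzl, P.~T.~Nam. The Random Phase Approximation for Interacting Fermi Gases in the Mean--Field Regime. \textit{Forum Math. Pi} 11, e32, 2023.

\bibitem{CT} J.~M.~Combes, L.~Thomas. Asymptotic Behaviour of Eigenfunctions for Multiparticle Schr\"odinger Operators. \textit{Comm. Math. Phys.} 34, 251--270, 1973.

\bibitem{DMR} M.~Disertori, J.~Magnen, V.~Rivasseau. Interacting Fermi Liquid in Three Dimensions at Finite Temperature: Part I: Convergent Contributions. \textit{Ann. Henri Poincar\'e} 2, 733--806, 2001.

\bibitem{DR} M.~Disertori, V.~Rivasseau. Interacting Fermi Liquid in Two Dimensions at Finite Temperature, Parts I and II. \textit{Comm. Math. Phys.} 215, 251--290 and 291--341, 2000.

\bibitem{dudley} R.~M.~Dudley. The Sizes of Compact Subsets of Hilbert Space and Continuity of Gaussian Processes. \textit{J. Funct. Anal.} 1, 290--330, 1967.

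\bibitem{DLS} F.~J.~Dyson, E.~H.~Lieb, B.~Simon. Phase Transitions in Quantum Spin Systems with Isotropic and Nonisotropic Interactions. \textit{J. Stat. Phys.} 18, 335--383, 1978.

\bibitem{FP1} J.~Fr\"ohlich, Y.~M.~Park. Correlation Inequalities and the Thermodynamic Limit for Classical and Quantum Continuous Systems. \textit{Comm. Math. Phys.} 59, 235--266, 1978.

\bibitem{FP2} J.~Fr\"ohlich, Y.~M.~Park. Correlation Inequalities and the Thermodynamic Limit for Classical and Quantum Continuous Systems II. Bose--Einstein and Fermi--Dirac Statistics. \textit{J. Stat. Phys.} 23, 701--753, 1980.

\bibitem{hhss} C.~Hainzl, E.~Hamza, R.~Seiringer, J.~P.~Solovej. The BCS Functional for General Pair Interactions. \textit{Comm. Math. Phys.} 281, 349--367, 2008.

\bibitem{HP} C.~Hainzl, R.~Panza. A Simple Derivation of the Zero--Temperature BCS Functional from the Reduced BCS Hamiltonian. \textit{arXiv:} 2609.04060, 2026.

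\bibitem{hs15} C.~Hainzl, R.~Seiringer. The Bardeen--Cooper--Schrieffer Functional of Superconductivity and its Mathematical Properties. \textit{J. Math. Phys.} 57, 021101, 2016.

\bibitem{henheik} J.~Henheik. The BCS Critical Temperature at High Density. \textit{Math. Phys. Anal. Geom.} 25, 3, 2022. \textit{arXiv:} 2106.02015.

\bibitem{HL} J.~Henheik, A.~B.~Lauritsen. The BCS Energy Gap at High Density. \textit{J. Stat. Phys.} 189, 5, 2022.

\bibitem{HLR} J.~Henheik, A.~B.~Lauritsen, B.~Roos. Universality in Low--Dimensional BCS Theory. \textit{Rev. Math. Phys.} 36, 2360005, 2024.

\bibitem{keldysh} L.~V.~Keldysh, Yu.~V.~Kopaev. Possible Instability of the Semimetallic State Toward Coulomb Interaction. \textit{Soviet Phys. Solid State} 6, 2219--2224, 1965.

\bibitem{kopietz} P.~Kopietz. \textit{Bosonization of Interacting Fermions in Arbitrary Dimensions.} Springer, 1997. \textit{arXiv:} cond-mat/0605402.

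\bibitem{langmann} E.~Langmann, C.~Triola, A.~V.~Balatsky. Ubiquity of Superconducting Domes in the Bardeen--Cooper--Schrieffer Theory with Finite--Range Potentials. \textit{Phys. Rev. Lett.} 122, 157001, 2019.

\bibitem{NZ} H.~Neidhardt, V.~A.~Zagrebnov. The Trotter--Kato Product Formula for Gibbs Semigroups. \textit{Comm. Math. Phys.} 131, 333--346, 1990.

\bibitem{schwinger} J.~Schwinger. Gauge Invariance and Mass. II. \textit{Phys. Rev.} 128, 2425--2429, 1962.

\bibitem{SU} R.~Seiringer, D.~Ueltschi. Rigorous Upper Bound on the Critical Temperature of Dilute Bose Gases. \textit{Phys. Rev. B} 80, 014502, 2009.

\bibitem{simon} B.~Simon. \textit{Trace Ideals and Their Applications.} Amer. Math. Soc., 2nd edition, 2005.

\bibitem{VW} C.~Vafa, E.~Witten. Restrictions on Symmetry Breaking in Vector--Like Gauge Theories. \textit{Nucl. Phys. B} 234, 173--188, 1984.

\bibitem{yang} C.~N.~Yang. Concept of Off--Diagonal Long--Range Order and the Quantum Phases of Liquid He and of Superconductors. \textit{Rev. Mod. Phys.} 34, 694--704, 1962.
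\end{thebibliography}
\end{document}
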